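\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dt}{\Delta t}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\est}{\widehat\Psi_{\eta,T}}
\newcommand{\al}{\alpha_{R,\eta}}
\title{Relay coupling: a control variate with bounded variance\\ for sensitivity analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sensitivity coefficient of a diffusion can be estimated by comparing a trajectory perturbed by a force of size $\eta$ with a coupled unperturbed trajectory. For drifts that contract only at large distances, the best known bound on the variance of this estimator is of order $\eta^{-1}$ and comes from sticky coupling. We construct a coupling for which both bias and variance stay bounded as $\eta\to0$, which is the optimal order. We assume only that the drift is Lipschitz and dissipative. The bounds hold in continuous time and, uniformly in the time step, for the Euler--Maruyama scheme, where the coupling can be simulated exactly with a bounded mean number of force evaluations per step. They extend to kinetic Langevin dynamics. The coupling looks ahead in time, and this cannot be avoided: for each $\varepsilon>0$ we give a double well in which every co-adapted coupling has variance at least of order $\eta^{-1+\varepsilon}$. We also remove the time step remainder from the known bound for sticky coupling.
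\end{abstract}

\section{Introduction}
A transport coefficient is the derivative of a steady state average with respect to the strength $\eta$ of an external force. Non-equilibrium molecular dynamics replaces this derivative by a difference quotient of time averages. The division by $\eta$ makes the asymptotic variance of order $\eta^{-2}$. A natural remedy is to subtract the time average along an unperturbed trajectory that is coupled to the perturbed one. Control variates of this kind appear in \cite{PN,GL}, and \cite[Section 4.3.2]{Review} reviews their use for transport coefficients.

The closest work to ours is that of Darshan, Eberle and Stoltz \cite{DES}. When the drift is contractive everywhere, they show that synchronous coupling gives bounded bias and variance. Their main result \cite[Theorem 8]{DES} treats drifts that are contractive only at large distances. For the sticky coupling \cite{EZ,DEEGM} of two Euler--Maruyama chains, it gives a bounded bias and an asymptotic variance of at most
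\begin{equation}\label{eq:DES}
K_n\left(\eta^{-1}+\dt^{4n}\eta^{-2}\right)\qquad\text{for every }n .
\end{equation}
We know of no later improvement. The difficulty of keeping trajectories coupled for long times without global contractivity is also stressed in \cite{MSS}, where a short-time method is developed instead. There are estimators that avoid the division by $\eta$ by means of likelihood ratio weights \cite{GLE,PSW,Ni}. They do not answer the question left by \cite{DES}: can a coupling alone give bounded variance for a non-convex potential?

We show that it can. Theorem~\ref{thm:relay} bounds the mean square error at time $T$ by $C/T$, with $C$ independent of $\eta$ and of the time step, under weaker assumptions than those of \cite{DES}. The result covers continuous time. Proposition~\ref{prop:ext} extends it to kinetic Langevin dynamics and to superlinear drifts, two cases suggested in \cite{DES}. We also determine what is possible without looking ahead. Theorem~\ref{thm:sticky} removes the second term in \eqref{eq:DES}, and Theorem~\ref{thm:lower} shows that no co-adapted coupling improves the exponent of the first term over the whole class of drifts.

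The idea is the following. The laws of the two trajectories differ by a mass of order $\eta$ per unit time. Sticky coupling carries this mass over a distance of order one, at a quadratic cost of order $\eta$. We pass it along a chain of about $1/\eta$ neighbouring trajectories. A mass of order one then moves by a distance of order $\eta$, at a cost of order $\eta^2$. To find the chain we simulate an independent unperturbed replica. Exchanging the two replicas exchanges the two forcings, and we join this exchange to the identity by small rotations of the noise.

Several ingredients are borrowed. Exchanging parts of two replicas is the principle of cluster swapping \cite{Sheffield}. Gaussian rotations are used as in \cite{Pisier}, and mass is routed in the spirit of canonical paths \cite{Sinclair}. Our anchors are a variant of retrospective regeneration \cite{MTY}. Steering a trajectory by a shift of its noise is classical; see \cite{BCS} for a recent use. For coalescence times, the advantage of non-Markovian over Markovian couplings was shown in \cite{BK,BCS}.

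\paragraph{Outline.} Section~\ref{sec:setting} introduces the dynamics and the estimator, and bounds the bias for an arbitrary coupling. Section~\ref{sec:relay} constructs the relay coupling and proves the main result. Section~\ref{sec:adapted} contains the upper and lower bounds for co-adapted couplings. Section~\ref{sec:persp} lists limitations and open questions.

\section{Linear Response and Coupling Based Estimators}\label{sec:setting}

\subsection{Definition of the Dynamics}
Let $b,F:\R^d\to\R^d$, let $\beta>0$, and put $\sigma=\sqrt{2/\beta}$.

\begin{assumption}\label{ass}
The function $F$ is measurable and bounded. The drift $b$ is $L$-Lipschitz, and there are $m,C_b>0$ such that $\langle x,b(x)\rangle\le C_b-m|x|^2$ for all $x$.
\end{assumption}

This follows from \cite[Assumption 1]{DES}, and no further smoothness is needed. We treat continuous and discrete time together. Let $\dt\in[0,\dt^\star]$, where $\dt^\star=\min\{1,m/(2L^2)\}$. If $\dt>0$, let $\T=\dt\,\mathbb N$ and let $\fl s$ be the largest point of $\T$ not exceeding $s$. If $\dt=0$, let $\T=\R_+$ and $\fl s=s$. The \emph{$\eta$-dynamics} is
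\begin{equation}\label{eq:dyn}
X_t=X_0+\int_0^t(b+\eta F)(X_{\fl s})\,ds+\sigma W_t,\qquad t\in\T,
\end{equation}
with $W$ a standard Brownian motion. For $\dt=0$, existence and uniqueness in law follow from Girsanov's theorem. We write $P^\eta_t$ for the semigroup and put $\K_p(x)=1+|x|^p$.

Paths are evaluated only on $\T$, and $\|\cdot\|$ is the supremum norm over those times. We fix $\eta_\star>0$ and always take $|\eta|\le\eta_\star$. The constants $C,c>0$ may change from line to line, but \emph{never depend on $\eta$, $\dt$ or the time horizon}.

Time is divided into blocks of length $\ell=2\dt\lceil1/(2\dt)\rceil\in[1,3]$, with $\ell=1$ if $\dt=0$. For a continuous noise path $w$ with $w_0=0$, let $\varphi_t(x,w)$ solve \eqref{eq:dyn} with $\eta=0$, $X_0=x$ and $W=w$.

\begin{lemma}\label{lm:flow}
There are $\lambda\in(0,1)$ and $A>0$ such that the following hold.
\begin{enumerate}
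\item[(i)] $|\varphi_t(x,w)-\varphi_t(y,\tilde w)|\le\e^{Lt}\left(|x-y|+\sigma\sup_{s\le t}|w_s-\tilde w_s|\right)$.
\item[(ii)] For $w$ defined on $[0,\ell]$, we have $|\varphi_\ell(x,w)|\le\lambda|x|+A(1+\|w\|)$ and $\|\varphi(x,w)\|\le C(1+|x|+\|w\|)$.
\item[(iii)] For a noise path $B$, put $\xi=\varphi(0,B)$ and $X_t=\xi_t+(1-t/\ell)_+\,x$. Then $X$ solves \eqref{eq:dyn} with $X_0=x$ and $W=B-\int_0^\cdot h_s\,ds$, where
\[
\sigma h_s=b(X_{\fl s})-b(\xi_{\fl s})+\ell^{-1}x\one_{\{s<\ell\}}+\eta F(X_{\fl s}).
\]
In particular $|h_s|\le C(|x|\one_{\{s<\ell\}}+|\eta|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Gr\"onwall's lemma and (iii) follows by substitution. For $\dt\le\dt^\star$ we have $|x+\dt\,b(x)|^2\le(1-m\dt)|x|^2+C\dt$. This inequality, or its differential form, gives $|\varphi_t(x,0)|\le\e^{-mt/2}|x|+C$. Together with (i) this yields (ii).
\end{proof}

\subsection{The Estimator and Its Bias}
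Let $(X,Y)$ be a coupling of the $\eta$-dynamics and the $0$-dynamics, and let $\nu_\eta$, $\nu_0$ be their invariant measures. For $\eta\ne0$ and $T\in\T$ with $T\ge1$, define
\[
\est=\frac1{\eta T}\int_0^T\left[R(X_{\fl s})-R(Y_{\fl s})\right]ds,\qquad \al=\frac{\nu_\eta(R)-\nu_0(R)}{\eta}.
\]
For smooth data, $\al$ is within $\mathrm O(|\eta|+\dt)$ of the transport coefficient \cite[Section 4.1]{DES}. That error does not involve the coupling, and we do not discuss it further. We consider initial laws such that, for all $p\ge2$,
\begin{equation}\label{eq:init}
\E[\K_p(X_0)+\K_p(Y_0)]\le C_p,\qquad \E\left[(\K_p(X_0)+\K_p(Y_0))\one_{\{X_0\ne Y_0\}}\right]\le C_p|\eta| .
\end{equation}
These include the initial laws allowed in \cite[Theorem 8]{DES}.

\begin{proposition}\label{prop:bias}
Under Assumption~\ref{ass}, the $\eta$-dynamics has a unique invariant probability measure $\nu_\eta$. Put $\Pi^\eta_tg=P^\eta_tg-\nu_\eta(g)$. For $p\ge2$ and $|g|\le\K_p$,
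\begin{equation}\label{eq:erg}
|\Pi_t^\eta g|\le C\e^{-ct}\K_p,\qquad |\Pi_t^\eta g-\Pi_t^0g|\le C|\eta|\e^{-ct}\K_p,\qquad|\nu_\eta(g)-\nu_0(g)|\le C|\eta| .
\end{equation}
If $R$ is measurable with polynomial growth, then every coupling satisfying \eqref{eq:init} has $|\E\est-\al|\le C/T$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:bias}}
We use two consequences of the Cauchy--Schwarz inequality. For a positive random variable $g$ and an event $S$,
\begin{equation}\label{eq:CS}
\E[g\one_S]\ge\PP(S)^2/\E[g^{-1}].
\end{equation}
For a Brownian motion $B$, an adapted $h$, and $\mathcal E(h)=\exp(\int h\cdot dB-\frac12\int|h|^2)$,
\begin{equation}\label{eq:G}
\E[\mathcal E(h)^q]\le\E\left[\exp\left((2q^2+|q|)\textstyle\int|h|^2\right)\right]^{1/2},\qquad q\in\R .
\end{equation}
The next lemma is the contraction step in the proof of Harris' theorem by Hairer and Mattingly \cite{HM}.

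\begin{lemma}\label{lm:harris}
Let $V\ge1$, $x\ne y$ and $S=V(x)+V(y)$. Suppose that $\E[V(X)+V(Y)]\le\lambda S+2C_0$, and that $\PP(X=Y)\ge c_0$ if $S\le4C_0/(1-\lambda)$. Put $\epsilon=c_0/(4C_0)$ and $\mathsf d(x,y)=[1+\epsilon V(x)+\epsilon V(y)]\one_{\{x\ne y\}}$. Then $\E\,\mathsf d(X,Y)\le\gamma\,\mathsf d(x,y)$, where $\gamma<1$ depends only on $\lambda,C_0,c_0$.
\end{lemma}
\begin{proof}
If $S>4C_0/(1-\lambda)$, the expectation is at most $1+\epsilon(1+\lambda)S/2$, and $S\geq2$. Otherwise it is at most $1-c_0/2+\epsilon\lambda S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Since $X=\varphi(X_0,W+\eta\sigma^{-1}\int F)$, Lemma~\ref{lm:flow}(ii) gives
\begin{equation}\label{eq:lyap}
P^\eta_\ell\K_p\le\lambda\K_p+C,\qquad\sup_{t\in\T}P^\eta_t\K_p\le C\K_p .
\end{equation}
By Lemma~\ref{lm:flow}(iii) and Girsanov's theorem, $\delta_xP^\eta_\ell$ is the law of $\varphi_\ell(0,B)$ when $B$ has density $\mathcal E(h)$ with respect to Wiener measure. Apply \eqref{eq:CS} to the minimum of two such densities and use \eqref{eq:G} with $q=-1$. For $|x|,|y|\le r$ and Borel sets $S$, we obtain
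\begin{equation}\label{eq:overlap}
\big(\delta_xP^\eta_\ell\wedge\delta_yP^{\eta'}_\ell\big)(S)\ge c_r\,\PP(\varphi_\ell(0,W)\in S)^2,\qquad|\eta|,|\eta'|\le\eta_\star .
\end{equation}
Thus Lemma~\ref{lm:harris} applies, with $V=\K_p$, to a maximal coupling of $\delta_xP^\eta_\ell$ and $\delta_yP^\eta_\ell$. As in \cite{HM}, iteration gives a unique invariant measure for $P^\eta_\ell$ and the first bound in \eqref{eq:erg} for $t\in\ell\mathbb N$. Uniqueness makes this measure invariant for all $P_t^\eta$, and \eqref{eq:lyap} extends the bound to $\T$.

For $t\le\ell$, Girsanov's theorem and the Cauchy--Schwarz inequality give $|P^\eta_tg-P^0_tg|\le C|\eta|\K_p$. The identity $\nu_\eta-\nu_0=\nu_\eta(P^\eta_\ell-P^0_\ell)\sum_{k\ge0}\Pi^0_{k\ell}$ then proves the third bound. The second bound follows for $t\le\ell$, and then for all $t$ by telescoping, since $\Pi^\eta_{t+s}=\Pi^\eta_t\Pi^\eta_s$. Finally,
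\[
\eta T\big(\E\est-\al\big)=\int_0^T\E\left[\Pi^\eta_{\fl s}R(X_0)-\Pi^0_{\fl s}R(Y_0)\right]ds,
\]
and the integrand is at most $C|\eta|\e^{-cs}$ in absolute value, by \eqref{eq:init} and \eqref{eq:erg}.
\end{proof}

\section{Relay Coupling}\label{sec:relay}

\subsection{Construction of the Coupling}
Both processes start from a point $x_0$. The construction uses a radius $r_\star\ge|x_0|$, to be fixed in Lemma~\ref{lm:cycle}, and the integer $K=\lceil1/|\eta|\rceil$.

\paragraph{Rotations.} A \emph{block} is a pair $\omega=(w,w')$ of noise paths on $[0,\ell]$. Put $w^\pm=(w\pm w')/2$, and fold the two halves of $w^-$ into the $\mathbb C^d$-valued path
\[
w^c_t=w^-_t+\mathrm i\,(w^-_{\ell/2+t}-w^-_{\ell/2}),\qquad t\le\ell/2 .
\]
The map $\omega\mapsto(w^+,w^c)$ is a linear bijection. Let $O_\theta$ fix $w^+$ and multiply $w^c$ by $\e^{\mathrm i\theta}$, and put $|\omega|=\|w^+\|+2\|w^c\|$. The maps $O_\theta$ form a group that preserves the law of two independent Brownian motions, and
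\[
O_\pi(w,w')=(w',w),\qquad\max\{\|w\|,\|w'\|\}\le|\omega|=|O_\theta\omega|,\qquad|O_\theta\omega-\omega|\le|\theta|\,|\omega| .
\]

\paragraph{Cycles.} Given blocks $\omega_1,\omega_2,\dots$, define
\[
u_0=0,\qquad u_k=\lambda u_{k-1}+A(1+|\omega_k|),\qquad\tau=\min\{k\ge1:u_k\le r_\star\}.
\]
We call $e=(\omega_1,\dots,\omega_\tau)$ a \emph{cycle}, and write $\m$ for its law when the blocks are independent pairs of independent Brownian motions. Rotating all blocks of a cycle by the same angle preserves $\tau$ and $\m$. We call $\bar e=O_\pi e$ the \emph{flip} of $e$.

Concatenating the increments of the blocks gives noise paths $B,B'$ on $[0,\tau\ell]$. Put $\xi=\varphi(0,B)$, $\xi'=\varphi(0,B')$ and $z(e)=(\xi_{\tau\ell},\xi'_{\tau\ell})$. By Lemma~\ref{lm:flow}(ii), $|\xi_{k\ell}|,|\xi'_{k\ell}|\le u_k$. Hence both components of $z(e)$ have norm at most $r_\star$. We add a symbol $e_0=*$, fixed by all rotations, with $z(*)=(x_0,x_0)$.

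A sequence of cycles $e_1,e_2,\dots$ encodes a pair of paths. During $e_i$, with time measured from the start of that cycle, the pair is
\begin{equation}\label{eq:decode}
(X_t,X'_t)=(\xi_t,\xi'_t)+(1-t/\ell)_+\,z(e_{i-1}).
\end{equation}
Conversely, the blocks can be read off the paths one after another, because $\xi$ determines $B$. This correspondence does not involve $\eta$.

For a cycle $e$ following $a$, write $z(a)=(x,x')$. Let $h$ be the function in Lemma~\ref{lm:flow}(iii) for $(x,B,\eta)$, and let $h'$ be the one for $(x',B',0)$. Define
\[
\rho(a,e)=\exp\left(\int_0^{\tau\ell}(h\cdot dB+h'\cdot dB')-\frac12\int_0^{\tau\ell}(|h|^2+|h'|^2)\,ds\right),\qquad\widetilde\rho(a,e)=\rho(\bar a,\bar e).
\]
For $\dt>0$ the integrals are finite sums. For $\dt=0$ we fix a positive, jointly measurable version. Lemma~\ref{lm:cycle} will show that $\rho$ is the transition density of the cycles when $X$ is perturbed and $X'$ is not. The density $\widetilde\rho$ corresponds to the opposite choice.

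\paragraph{Anchors.} Put $\kappa(*,e)=\rho(*,e)$ and, for $a\ne*$,
\[
\kappa(a,e)=\tfrac12\min\{\rho(a,e),\rho(\bar a,e),\rho(a,\bar e),\rho(\bar a,\bar e)\}.
\]
For three cycles, put
\[
Q(a,e,a')=\rho(a,e)\rho(e,a'),\qquad H(a,e,a')=Q(a,e,a')-\kappa(a,e)\kappa(e,a'),
\]
so that $\frac34Q\le H\le Q$. Given the cycles, declare each $e_{2i}$, $i\ge1$, an \emph{anchor}, independently and with probability $1-(H/Q)(e_{2i-1},e_{2i},e_{2i+1})$. The symbol $*$ is also an anchor.

A \emph{stretch} consists of the cycles after one anchor $a$, up to and including the next anchor $a'$. We renumber its cycles as $e_1,\dots,e_n,e_{n+1}=a'$, where $n$ is odd, and call $(e_1,\dots,e_n)$ its \emph{interior}. The weight of the interior is
\begin{equation}\label{eq:f}
f(e_1,\dots,e_n)=\kappa(a,e_1)\prod_{i=1}^{(n-1)/2}H(e_{2i-1},e_{2i},e_{2i+1})\;\kappa(e_n,a').
\end{equation}
Let $J=nK$. For $0\le j\le J$, let $g_j$ rotate each interior cycle $e_i$ by the angle $\pi\min\{1,(j/K-i+1)_+\}$. These maps flip the cycles one after another, each in $K$ steps.

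\paragraph{The relay move.} The move can be defined on any probability space. Let $g_0=\mathrm{Id},g_1,\dots,g_J$ be measure preserving bijections, with $g_J$ an involution. For a positive integrable $f$, put
\[
\widetilde f=f\circ g_J,\qquad f_+=(f-\widetilde f)_+,\qquad f_\wedge=\min\{f,\widetilde f\}.
\]
Let $[j]_2$ be the largest power of two dividing $j$, and let $\varpi_j=[j]_2^{1/2}/(4J)$ for $0<j<J$. Then $\sum_j\varpi_j\le\frac14\sum_{k\ge0}2^{-k/2}\le1$. Call an index $j$ \emph{open for $y$} if $j\in\{0,J\}$ or $f_+(y)\le\varpi_jf_\wedge(g_jy)$. Starting from a point $x$, proceed as follows.
\begin{enumerate}
\item[(a)] Choose $j=0$ with probability $f_+(x)/f(x)$, and each $0<j<J$ with probability $\varpi_jf_\wedge(x)/f(x)$. With the remaining probability, stay at $x$.
\item[(b)] Put $y=g_j^{-1}x$. If $j>0$, continue only if $j$ is open for $y$, and then only with probability $f_+(y)/(\varpi_jf_\wedge(x))$. Otherwise stay at $x$.
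\item[(c)] Move to $g_{j+D}\,y$, where $j+D$ is the first index after $j$ that is open for $y$.
\end{enumerate}
We put $D=0$ if the point stays. The move uses at most $2D+4$ evaluations of $f$.

\paragraph{The coupling.} Simulate the $\eta$-dynamics $X$ and an independent $0$-dynamics $X'$, both from $x_0$. Cut the pair into cycles and draw the anchors. Apply the relay move to the interior of each stretch, independently, with the weight \eqref{eq:f}. Let $Y$ be the \emph{first} component of the pair encoded by the new sequence of cycles. We call $(X,Y)$ the \emph{relay coupling}.

\subsection{Quantitative Results}
\begin{theorem}\label{thm:relay}
Suppose that Assumption~\ref{ass} holds. Fix $x_0$ and a sufficiently large $r_\star$. There is $\eta_0>0$ such that, for $0<|\eta|\le\eta_0$ and $\dt\in[0,\dt^\star]$, the process $Y$ follows the $0$-dynamics from $x_0$. Suppose moreover that, for some $C_R,p\geq0$,
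\begin{equation}\label{eq:R}
|R(x)-R(y)|\le C_R(1+|x|+|y|)^p|x-y|\qquad\text{for all }x,y.
\end{equation}
Then the following hold, with $C$ independent of $\eta$, $\dt$ and $T\ge1$.
\begin{enumerate}
\item[(i)] We have
\[
\big|\E\est-\al\big|\le\frac CT,\qquad\E\big[(\est-\al)^2\big]\le\frac CT,\qquad\frac1T\int_0^T\E|X_{\fl s}-Y_{\fl s}|^2ds\le C\eta^2 .
\]
\item[(ii)] As $T\to\infty$, $\est\to\al$ almost surely, and $\sqrt T(\est-\al)$ converges in law to $\mathcal N(0,\sigma^2_{\rm relay})$ with $\sigma^2_{\rm relay}\le C$.
\item[(iii)] If $\dt>0$, the expected number of evaluations of $b$ and $F$ needed to simulate $(X,Y)$ up to time $T$ is at most $CT/\dt$.
\end{enumerate}
\end{theorem}

All observables considered in \cite{DES} satisfy \eqref{eq:R}, and the coupling does not depend on $R$. For $\eta_0\le|\eta|\le\eta_\star$, independent copies already satisfy (i), by Proposition~\ref{prop:bias}.

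\begin{remark}[Optimality]
The variance cannot tend to zero in general. Take $d=1$, $\dt=0$, $\beta=1$, $b(x)=-x$, $F=1$ and $R(x)=x+x^2$. Then $X-\eta$ is an Ornstein--Uhlenbeck process, and the time average of $R(X)$ has asymptotic variance $v_\eta^2=2(1+2\eta)^2+2$. By the triangle inequality in $L^2$, every coupling satisfies $\liminf_TT\operatorname{Var}\est\ge(v_\eta-v_0)^2/\eta^2$. This lower bound tends to $4$ as $\eta\to0$.
\end{remark}

\begin{remark}[Other initial laws]
Suppose that $(X_0,Y_0)$ satisfies \eqref{eq:init}. Choose a ball $S$ with $\PP(\varphi_\ell(0,W)\in S)>0$. Couple the end points of successive blocks maximally until they agree at a point of $S$. By \eqref{eq:lyap} and \eqref{eq:overlap}, this happens in finite time. Then start the relay coupling from that point, with $r_\star$ large enough for all of $S$. Part (ii) is unchanged, since the proof below shows that $\sigma_{\rm relay}$ does not depend on $x_0$. The bias is still at most $C/T$ by Proposition~\ref{prop:bias}.
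\end{remark}

\subsection{Properties of Relay Coupling}
We first show that the relay move is exact and that it rarely skips an index.

\begin{lemma}\label{lm:relay}
If $x$ has density proportional to $f$, then the output of the relay move has density proportional to $\widetilde f$. If $G\ge0$ is invariant under all the $g_j$, then
\begin{equation}\label{eq:jump}
\E[G(x)D^2]\le\E\Bigg[G(x)\Bigg(J\frac{f_+}f+4^5J^4\Big(\frac{f_+}f\Big)^5\sum_{0<j<J}\Big(\frac f{f_\wedge\circ g_j}\Big)^4\Bigg)(x)\Bigg].
\end{equation}
\end{lemma}
\begin{proof}
Normalize $f$ and write $dy$ for the underlying measure. Since $g_j$ preserves it, the probability of reaching step (c) with index $j<J$ and $y\in dy$ is
\[
f_+(y)\one_{\{j\text{ open for }y\}}\,dy .
\]
Let $x^{\rm new}$ be the output and $\psi$ a bounded function. The sum over the open indices telescopes, so
\[
\E[\psi(x^{\rm new})-\psi(x)]=\int f_+(y)\,[\psi(g_Jy)-\psi(y)]\,dy=\int\psi\,(f_+\circ g_J-f_+)=\int\psi\,(\widetilde f-f).
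\]
This proves the first claim.

Similarly, $\E[G(x)D^2]$ is the integral of $f_+(y)G(y)$ times the sum of the squared gaps between consecutive indices open for $y$. Gaps of length one contribute at most $J$. In a gap of length $D\ge2$, take the interior index $j$ with the largest $[j]_2$. The $D-1$ interior indices contain no multiple of $2[j]_2$, so $D\le2[j]_2$. Since $j$ is not open,
\[
D^2\le4[j]_2^2\le4\left(\frac{4Jf_+(y)}{f_\wedge(g_jy)}\right)^4 .
\]
Different gaps give different indices $j$, and \eqref{eq:jump} follows.
\end{proof}

Next we estimate the cycles. Put
\[
M(e)=\sum_{k=1}^\tau(1+|\omega_k|),\qquad\Gamma(e)=\e^{L\ell\tau}M(e),\qquad\Lambda(a,e)=\left|\log\frac{\widetilde\rho(a,e)}{\rho(a,e)}\right| .
\]
Both $M$ and $\Gamma$ are rotation invariant. By Lemma~\ref{lm:flow}, the paths \eqref{eq:decode} satisfy the following two bounds during $e_i$.
\begin{itemize}
\item[(P1)] They are bounded by $CM(e_i)$.
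\item[(P2)] If $e_{i-1}$ and $e_i$ are rotated by angles $\theta$ and $\theta'$, they move by at most $C(|\theta|\Gamma(e_{i-1})+|\theta'|\Gamma(e_i))$. Here $\Gamma(*)=0$. They do not depend on any other cycle.
\end{itemize}

\begin{lemma}\label{lm:cycle}
Let $r_\star$ be large enough. Under $\m$, all moments of $M$ and the $32$nd moment of $\Gamma$ are bounded. For each $q\ge1$ and all sufficiently small $|\eta|$, uniformly in $a$,
\begin{equation}\label{eq:rho}
\int\rho(a,e)^{\pm q}\,\m(de)\le C,\qquad\int(\e^{\Lambda(a,e)}-1)^q\,\m(de)\le C|\eta|^q .
\end{equation}
For small $|\eta|$, a Markov chain of cycles started at $*$ with transition density $\rho$ encodes an $\eta$-dynamics and an independent $0$-dynamics. With $\widetilde\rho$, it encodes the same pair in the opposite order.
\end{lemma}
\begin{proof}
On $\{\tau>k\}$ we have $u_1,\dots,u_k>r_\star$, and therefore
\[
1<u_k/r_\star\le\prod_{j=1}^k\big(\lambda+A(1+|\omega_j|)/r_\star\big).
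\]
Choose $q_0\geq1$ with $((1+\lambda)/2)^{q_0}\le\e^{-65L\ell}$. Then choose $r_\star$ so that $A\|1+|\omega_1|\|_{L^{q_0}}\le r_\star(1-\lambda)/2$. Markov's inequality gives $\m(\tau>k)\le\e^{-65L\ell k}$. The moments of $M$ are bounded by Minkowski's inequality, since $\{\tau\ge k\}$ is independent of $\omega_k$. The bound on $\Gamma$ follows from the Cauchy--Schwarz inequality.

By Lemma~\ref{lm:flow}(iii), $\int_0^{\tau\ell}(|h|^2+|h'|^2)\le C(1+\eta^2\tau)$. For small $|\eta|$, \eqref{eq:G} gives the first bound in \eqref{eq:rho}, and Novikov's criterion gives $\int\rho(a,\cdot)\,d\m=1$. The paths \eqref{eq:decode} do not depend on $\eta$. Hence $\log\rho-\log\widetilde\rho$ is $\eta$ times the sum of a stochastic integral and a time integral over $[0,\tau\ell]$, both with bounded integrands. The Burkholder--Davis--Gundy inequality gives $\|\Lambda(a,\cdot)\|_{L^{2q}(\m)}\le C|\eta|$. The second bound in \eqref{eq:rho} now follows from $\e^\Lambda-1\le\Lambda(\rho/\widetilde\rho+\widetilde\rho/\rho)$.

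By Girsanov's theorem and Lemma~\ref{lm:flow}(iii), under $\rho(a,\cdot)\m$ the pair \eqref{eq:decode} solves the two equations, with independent noises, up to the stopping time $\tau\ell$. Concatenation and uniqueness in law prove the claim for $\rho$. Flipping every cycle exchanges the two paths, which gives the claim for $\widetilde\rho$.
\end{proof}

We use \eqref{eq:rho} for finitely many $q$, none depending on $R$, and reduce $\eta_0\le1$ accordingly. Put $Z(a)=\int\kappa(a,e)\,\m(de)\le1$. By \eqref{eq:rho}, $\int\kappa(a,\cdot)^{-1}d\m\le C$. Thus \eqref{eq:CS} gives, for all $a$ and $\tilde a$,
\begin{equation}\label{eq:doeblin}
Z(a)\ge c,\qquad\int\min\left\{\frac{\kappa(a,e)}{Z(a)},\frac{\kappa(\tilde a,e)}{Z(\tilde a)}\right\}\m(de)\ge c .
\end{equation}
Let $\PP_a$ be the law of the chain in which $e_0=a$, the cycle $e_1$ has density $\kappa(a,\cdot)/Z(a)$, the later transitions have density $\rho$, and anchors are drawn as above. Let $n+1$ be the first positive index of an anchor.

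\begin{proposition}\label{prop:law}
We have $\PP_a(n\ge k)\le C\e^{-ck}$ uniformly in $a$. Given the past, the stretch following an anchor $a$ is distributed as the first stretch under $\PP_a$. Given $(a,n,a')$, its interior has density proportional to $f$ with respect to $\m^{\otimes n}$. The process $Y$ follows the $0$-dynamics.
\end{proposition}
\begin{proof}
Given $e_1,\dots,e_{2i-1}$ and the earlier anchors, the probability that $e_{2i}$ is an anchor is $\int\kappa(e_{2i-1},e)Z(e)\,\m(de)\ge c$. This proves the tail bound.

The density of $e_1,\dots,e_{2k+1}$ is $\rho(*,e_1)\prod_{i\leq k}Q(e_{2i-1},e_{2i},e_{2i+1})$. Specifying the anchors replaces each factor $Q$ by $\kappa\kappa$ or by $H$. Hence the first $N$ stretches, with weights $f_1,\dots,f_N$ and anchors $a_0=*,a_1,\dots,a_N$, have joint density
\begin{equation}\label{eq:joint}
Z(a_N)\prod_{j=1}^Nf_j=\prod_{j=1}^Nf_j\frac{Z(a_j)}{Z(a_{j-1})} .
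\end{equation}
This proves the next two claims. It also shows that the interiors are independent given the positions and values of the anchors.

Now replace $\rho$ by $\widetilde\rho$ in all the definitions. For $a\neq*$, $\kappa(a,e)$ does not change, and it is invariant under flipping either argument. The factor $\rho(*,e_1)$ becomes $\rho(*,\bar e_1)$, and $H(a,e,a')$ becomes $H(\bar a,\bar e,\bar a')$. So for the $\widetilde\rho$-chain, \eqref{eq:joint} holds with the same $Z$ and with each $f_j$ replaced by $\widetilde f_j$. By Lemma~\ref{lm:relay}, this is exactly the law produced by the relay moves. The new cycles thus form a $\widetilde\rho$-chain, and Lemma~\ref{lm:cycle} identifies the law of $Y$.
\end{proof}

The last ingredient is a bound on the jump $D$ that is uniform in $\eta$. For a stretch, put
\[
G=\Big(\sum_{i=1}^n\Gamma(e_i)\Big)^2\Big(\sum_{i=1}^{n+1}M(e_i)\Big)^{2p+2}.
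\]

\begin{proposition}\label{prop:D}
For $\eta_0$ small enough, $\sup_a\E_a[G(1+D^2)]\le C$.
\end{proposition}
\begin{proof}
Fix an odd integer $k$. Regard $G$, $f$ and $g_j$, with $n=k$ and $J=kK$, as defined on the cycles $e_0,\dots,e_{k+1}$ of the chain under $\PP_a$, wherever its anchors are. Write $\|\cdot\|_q$ for the norm in $L^q(\PP_a)$, and put
\[
U=Kf_+/f,\qquad\Xi_j=f/(f_\wedge\circ g_j).
\]
We claim that, for $q\le20$,
\begin{equation}\label{eq:claim}
\|G\|_4\le Ck^C,\qquad\|U\|_q\le Ck\,\e^{C|\eta|k},\qquad\|\Xi_j\|_q\le C\e^{C|\eta|k}.
\end{equation}
The conditional density of $e_i$ given the preceding cycles is at most $C\rho(e_{i-1},\cdot)$. By \eqref{eq:rho}, for $\psi\ge0$,
\begin{equation}\label{eq:cond}
\E_a[\psi(e_{i-1},e_i)\mid e_0,\dots,e_{i-1}]\le C\sup_{\tilde a}\|\psi(\tilde a,\cdot)\|_{L^2(\m)} .
\end{equation}
Hence all moments of $M(e_i)$ and the $16$th moment of $\Gamma(e_i)$ are bounded. This gives the first bound in \eqref{eq:claim}.

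Put
\[
\delta_0=\e^{\Lambda(e_0,e_1)}-1,\qquad\delta_i=\tfrac43\big(\e^{\Lambda(e_{2i-1},e_{2i})+\Lambda(e_{2i},e_{2i+1})}-1\big)\quad(i\ge1).
\]
Flipping all three arguments changes $H$ and $Q$ by the same amount, and $H\ge\frac34Q$. So it changes the $i$th factor $H$ of \eqref{eq:f} by a ratio between $(1+\delta_i)^{-1}$ and $1+\delta_i$. Flipping $e_1$ changes $\kappa(a,e_1)$ in the same way with $\delta_0$. Flipping $e_k$ does not change the last factor.

By \eqref{eq:rho} and \eqref{eq:cond}, for any fixed $q$, the $q$th moment of $\delta_i$ given the cycles up to $e_{2i-1}$ is at most $C|\eta|^q$; for $i=0$ this holds without conditioning. Successive conditioning shows that
\[
\mathcal P=\prod_{0\leq i<k/2}(1+\delta_i)\qquad\text{satisfies}\qquad\|\mathcal P\|_{40}\le\e^{C|\eta|k}.
\]
Since $f_+/f\le\mathcal P-1\le\mathcal P\sum_i\delta_i$ and $K|\eta|\le2$, the bound on $U$ follows.

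Next, $\Xi_j\le f/(f\circ g_j)+f/(f\circ g_Jg_j)$. Each of the maps $g_j$ and $g_Jg_j$ rotates one interior cycle, flips all those on one side of it, and fixes those on the other side. The rotated cycle enters at most two factors of \eqref{eq:f}. All the other factors together contribute a ratio of at most $\mathcal P$. For the two exceptional factors we use $\frac34Q\le H\le Q$ and the definition of $\kappa$. Their contribution is bounded by a fixed number of products, each with a fixed number of terms
\[
\rho(O_\theta e_{i-1},O_{\theta'}e_i)^{\pm1},
\]
where the angles are deterministic. These terms have bounded moments by \eqref{eq:cond}, \eqref{eq:rho} and the rotation invariance of $\m$. H\"older's inequality completes the proof of \eqref{eq:claim}.

Now apply \eqref{eq:jump} conditionally on $(n,a')$, which Proposition~\ref{prop:law} allows. H\"older's inequality with four exponents equal to $4$ gives
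\begin{align*}
\E_a\big[G(1+D^2)\one_{\{n=k\}}\big]&\le\E_a\Big[\one_{\{n=k\}}G\Big(1+kU+4^5k^5U^5\frac1J\sum_{0<j<J}\Xi_j^4\Big)\Big]\\
&\le Ck^C\e^{C|\eta|k}\,\PP_a(n=k)^{1/4}.
\end{align*}
The constant in the exponential does not depend on $R$. By Proposition~\ref{prop:law}, the sum over $k$ is bounded when $\eta_0$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:relay}}
The law of $Y$ was identified in Proposition~\ref{prop:law}, and the bias is bounded by Proposition~\ref{prop:bias}.

\paragraph{Control of one stretch.} Let $I_j$ be the time interval of the $j$th stretch and $t_j\ge2$ its length. Rotations preserve durations, so these intervals are the same for $X$ and $Y$. Put
\[
\zeta_j=\frac1\eta\int_{I_j}\big[R(X_{\fl s})-R(Y_{\fl s})\big]ds,\qquad\zeta_j^*=\frac1{|\eta|}\int_{I_j}\big|R(X_{\fl s})-R(Y_{\fl s})\big|\,ds .
\]
The relay move fixes the anchors and rotates each interior cycle by at most $\pi D/K\le\pi|\eta|D$. By (P2), $|X-Y|\le C|\eta|D\sum_{i\le n}\Gamma(e_i)$ on the stretch. Moreover $t_j\le\ell\sum_{i\le n+1}M(e_i)$. With (P1), \eqref{eq:R} and Proposition~\ref{prop:D}, we obtain
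\begin{equation}\label{eq:stretch}
\E\Big[(\zeta_j^*)^2+t_j^2+(1+D_j)t_j+\eta^{-2}\int_{I_j}|X_{\fl s}-Y_{\fl s}|^2ds\;\Big|\;\mathcal F_{j-1}\Big]\le C .
\end{equation}
Here $D_j$ is the jump on the $j$th stretch, and $\mathcal F_j$ is generated by the first $j$ stretches and their relay moves.

At most $T+1$ stretches meet $[0,T]$, so the third bound in (i) follows. For $\dt>0$, simulating and marking the $j$th stretch, evaluating its weight once, and decoding it each take at most $Ct_j/\dt$ evaluations of $b$ and $F$. We also need the first cycle of the next stretch. The weight is evaluated at most $2D_j+4$ times, so \eqref{eq:stretch} proves (iii).

\paragraph{Control of the variance.} The anchors $(a_j)$ form a Markov chain, whose kernel we call $\mathsf P$. Under $\PP_a$, the law of the first stretch given $e_1$ does not depend on $a$. By \eqref{eq:doeblin}, any two measures $\mathsf P(a,\cdot)$ are therefore within $1-c$ in total variation. So $\mathsf P$ has a unique invariant law $\mu$ and converges to it at a uniform geometric rate.

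Put $\alpha=\E_\mu\zeta_1/\E_\mu t_1$, so that $|\alpha|\le C$. The function $\psi(a)=\E_a[\zeta_1-\alpha t_1]$ is bounded by $C$ and has $\mu$-mean zero. Hence $\widehat\psi=\sum_{k\ge0}\mathsf P^k\psi$ is bounded by $C$, and
\[
\chi_j=\zeta_j-\alpha t_j+\widehat\psi(a_j)-\widehat\psi(a_{j-1})
\]
are martingale differences with $\E\chi_j^2\le C$. Let $N_T\le T$ be the number of stretches completed by time $T$. Then
\begin{equation}\label{eq:mart}
\Big|T(\est-\alpha)-\sum_{j\le N_T}\chi_j\Big|\le C+\max_{j\le T+1}\big(\zeta_j^*+|\alpha|t_j\big).
\end{equation}
By Doob's inequality, the sum has second moment at most $CT$. So does the maximum, by \eqref{eq:stretch}. Thus $\E[(\est-\alpha)^2]\le C/T$. Since $\E\est\to\al$, we have $\alpha=\al$. This proves (i).

\paragraph{Limit theorems.} Fix $\eta$ and $\dt$. By \eqref{eq:doeblin}, the sequence of stretches can be coupled with its stationary version, started from $\mu$, so that they agree after finitely many steps. The stationary version is ergodic. The ergodic theorem gives $N_T/T\to1/\E_\mu t_1$ and $T^{-1}\sum_{j\le N_T}\chi_j\to0$ almost surely. By the Borel--Cantelli lemma and square integrability, the right-hand side of \eqref{eq:mart} is almost surely $\mathrm o(\sqrt T)$.

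Partial sums of stationary ergodic square integrable martingale differences satisfy Donsker's invariance principle \cite[Theorem 23.1]{Bil}. Evaluating the sums at $N_T$ gives (ii), with
\[
\sigma_{\rm relay}^2=\E_\mu\chi_1^2/\E_\mu t_1\le C .
\]
Neither $\mu$ nor this ratio involves $x_0$. \qed

\subsection{Kinetic Dynamics and Superlinear Drifts}
The proofs above use the drift only through Lemma~\ref{lm:flow} and its consequences (P1) and (P2). This allows two extensions.

\begin{proposition}\label{prop:ext}
Let $F$ be measurable and bounded. With the construction adapted as below, Proposition~\ref{prop:bias} and Theorem~\ref{thm:relay} hold in each of the following cases.
\begin{enumerate}
\item[(a)] The kinetic Langevin dynamics
\[
dq_t=v_t\,dt,\qquad dv_t=\big(-\nabla U(q_t)-\gamma v_t+\eta F(q_t,v_t)\big)dt+\sigma\,dW_t,
\]
and its Euler--Maruyama scheme for all sufficiently small $\dt$, where $\gamma>0$ and $b=-\nabla U$ satisfies Assumption~\ref{ass}.
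\item[(b)] The dynamics \eqref{eq:dyn} with $\dt=0$, where $b$ is $C^1$, $|\nabla b(x)|\le C(1+|x|)^k$ for some $k\geq0$, and
\[
\langle x-y,b(x)-b(y)\rangle\le\min\{L|x-y|^2,\;C-m|x-y|^2\}\qquad\text{for all }x,y.
\]
An example is the quartic double well $b(x)=x-|x|^2x$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Lemma~\ref{lm:flow}(i) holds with the Lipschitz constant of the full drift. Consider
\[
\mathcal H=U(q)+\tfrac12|v|^2+\tfrac\gamma2\,q\cdot v+\tfrac{\gamma^2}4|q|^2 .
\]
After adding a constant, $\mathcal H$ is comparable to $1+|q|^2+|v|^2$. Without noise or forcing, $\dot{\mathcal H}=-\frac\gamma2(|v|^2+q\cdot\nabla U)\le C-c\mathcal H$. So there is $\ell_0\ge1$ such that the exact flow satisfies $|\varphi_t(x,0)|\le|x|/4+C$ for $t\ge\ell_0$. Take $\ell\in[\ell_0,\ell_0+2]$ with $\ell/2\in\T$. The Euler error at time $\ell$ is at most $C\dt(1+|x|)$. Thus (ii) holds with $\lambda=1/2$ for small $\dt$.

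For (iii), let $\partial$ be the forward difference quotient with step $\dt$, or the derivative if $\dt=0$. For $x=(q,v)$, let $y$ be the cubic polynomial with $(y,\partial y)(0)=(q,v)$ and $(y,\partial y)(\ell)=0$. Its coefficients are linear in $x$ and bounded by $C|x|$. Replace $(1-t/\ell)_+x$ by $(y,\partial y)(t)\one_{\{t\leq\ell\}}$. The position equation then holds exactly. The velocity equation holds with
\[
\sigma h=\big[\nabla U(q^\xi)-\nabla U(q^\xi+y)-\gamma\,\partial y-\partial^2y\big]\one_{\{s<\ell\}}+\eta F(X),
\]
evaluated at $\fl s$, where $q^\xi$ is the position component of $\xi$. This $h$ satisfies the required bound.

(b) The path $y=\varphi(x,w)-\sigma w$ solves $\dot y=b(y+\sigma w)$. Therefore $\frac d{dt}|y|^2\le-m|y|^2+C(1+\|w\|)^{2k+2}$. This gives (ii), with $(1+\|w\|)^{k+1}$ in place of $1+\|w\|$. Make the same replacement in the definitions of $u_k$ and $M$. The one-sided Lipschitz bound gives $|\nabla_x\varphi_t|\le\e^{Lt}$. It also gives (i), with the noise term multiplied by $C(1+S)^k$, where $S$ bounds the two solutions and the two noises.

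For (iii) and \eqref{eq:decode}, use $X_t=\varphi_t((1-t/\ell)_+x,B)$, which equals $\xi_t$ for $t\ge\ell$. Differentiating $X-\sigma B$ gives
\[
\sigma h_s=\ell^{-1}\nabla_x\varphi_s((1-s/\ell)x,B)\,x\,\one_{\{s<\ell\}}+\eta F(X_s),
\]
which again satisfies the required bound. Define the cycles directly as the Markov chain with density $\rho$. Then (P1) and (P2) hold with $\Gamma=\e^{L\ell\tau}M^{k+1}$. The moment bounds of Lemma~\ref{lm:cycle} are unchanged, since $|\omega_1|$ has moments of all orders.
\end{proof}

\section{Co-adapted Couplings}\label{sec:adapted}
We return to \eqref{eq:dyn}. A coupling is \emph{co-adapted} if $X$, $Y$ and their driving noises are adapted to one filtration, and the future increments of each noise are independent of the past in that filtration. Synchronous, reflection and sticky couplings are co-adapted, as are their hybrids.

For $\dt>0$, one step of the sticky coupling \cite{DEEGM,DES} from $(x,y)$ is as follows. Put $\hat x=x+\dt(b+\eta F)(x)$ and $\hat y=y+\dt\,b(y)$. Let $\phi$ be the density of $\mathcal N(0,\sigma^2\dt\,\mathrm{Id})$, and draw $X$ with density $\phi(\cdot-\hat x)$. With probability $\min\{1,\phi(X-\hat y)/\phi(X-\hat x)\}$, set $Y=X$. Otherwise let $Y$ be the mirror image of $X$ in the hyperplane bisecting $[\hat x,\hat y]$.

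\subsection{Quantitative Results}
\begin{theorem}\label{thm:sticky}
Suppose that Assumption~\ref{ass} and \eqref{eq:init} hold, and that $R$ is measurable with polynomial growth. For $0<|\eta|\le\eta_\star$, $\dt\in(0,\dt^\star]$ and $T\ge1$, the sticky coupling satisfies
\[
\E\big[(\est-\al)^2\big]\le\frac C{|\eta|T}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $\beta>0$ and $\varepsilon\in(0,1)$, and let $d=1$, $F=1$ and $R(x)=x$. There are a smooth odd drift $b$, equal to $-x$ outside a compact set, and constants $c,\eta_0>0$ with the following property. For all $\dt\in[0,\dt^\star]$ and $0<\eta\le\eta_0$, every co-adapted coupling started at $(0,0)$ satisfies
\[
\liminf_{T\to\infty}T\operatorname{Var}\est\ge c\,\eta^{-1+\varepsilon}.
\]
\end{theorem}

This example satisfies the assumptions of \cite{DES} and of Theorem~\ref{thm:relay}. It extends to any dimension by adding independent Ornstein--Uhlenbeck coordinates.

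Both proofs use the functions $\widehat R_\eta=\int_0^\infty\Pi^\eta_{\fl s}R\,ds$. If $|R|\le C\K_p$, then \eqref{eq:erg} gives $|\widehat R_\eta|\le C\K_p$ and $|\widehat R_\eta-\widehat R_0|\le C|\eta|\K_p$. Under any co-adapted coupling, the Markov property shows that
\begin{equation}\label{eq:M}
\mathcal M_t=\widehat R_\eta(X_t)-\widehat R_0(Y_t)+\int_0^t\big[R(X_{\fl s})-R(Y_{\fl s})-\eta\al\big]ds,\qquad t\in\T,
\end{equation}
is a martingale.

\subsection{Proof of Theorem~\ref{thm:sticky}}
Let $V=\K_p$, with $p\ge4$ even and $R^2\le CV$. It suffices to prove
\begin{equation}\label{eq:off}
\sup_{t\in\T}\E\big[(V(X_t)+V(Y_t))\one_{\{X_t\ne Y_t\}}\big]\le C|\eta| .
\end{equation}
Indeed, \eqref{eq:off} gives $\E[(\widehat R_\eta(X_t)-\widehat R_0(Y_t))^2]\le C|\eta|$. It gives the same bound for the second moment of each increment of $\mathcal M$ over at most one block. Orthogonality of the increments then proves the theorem. By \eqref{eq:lyap}, we need only prove \eqref{eq:off} for small $|\eta|$.

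Let $r_j$ be the distance between the two chains after $j$ steps, and $z_j$ their midpoint. Let $\hat r_j$ and $\hat z_j$ be the corresponding quantities for $(\hat x,\hat y)$, so that $\hat r_j\le(1+L\dt)r_j+C|\eta|\dt$. We condition on the state after $j$ steps. By the reflection principle, $r_{j+1}$ is distributed as the value at time $\dt$ of a Brownian motion with variance $4\sigma^2$ per unit time, started at $\hat r_j$ and absorbed at $0$. On $\{r_{j+1}>0\}$, the difference $z_{j+1}-\hat z_j$ is the part of the noise parallel to the hyperplane. That part is independent of $r_{j+1}$.

We use a Gaussian comparison as in \cite{DM}. Put $\Phi(r;v)=\PP(|\mathcal N(0,v)|<r)$, the probability that a standard Brownian motion from $r$ avoids $0$ up to time $v$. Define
\[
v_0=0,\qquad v_{k+1}=\frac{v_k+4\sigma^2\dt}{(1+L\dt)^2},\qquad\Phi_k=\Phi(\cdot\,;v_k).
\]
Then $\Phi_0=\one_{(0,\infty)}$, and $v_k\ge ck\dt$ for $k\dt\le\ell$. Since $\Phi(\cdot\,;v)$ is increasing and $v^{-1/2}$-Lipschitz, for $(k+1)\dt\le\ell$ we have
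\begin{equation}\label{eq:Phi}
\E[\Phi_k(r_{j+1})\mid\text{past}]=\Phi(\hat r_j;v_k+4\sigma^2\dt)\le\Phi_{k+1}(r_j)+C|\eta|\sqrt{\dt/(k+1)} .
\end{equation}
Summing over one block gives $\PP_{x,y}(X_\ell\ne Y_\ell)\le\Phi(|x-y|;c)+C|\eta|$. For small $|\eta|$, Lemma~\ref{lm:harris} therefore applies to $(X_\ell,Y_\ell)$ whenever $x\ne y$.

Now start from $(x,x)$, and let $n\dt\le\ell$. It\^o's formula for the absorbed Brownian motion and the inequality $r^{p-2}\le r+r^p$ give
\[
\E[r_{j+1}+r_{j+1}^p]\le(1+C\dt)\,\E[r_j+r_j^p]+C|\eta|\dt .
\]
Hence $\E r_j^p\le C|\eta|$ for $j\le n$. Also $|\hat z_j|\le|z_j|+C\dt(1+|z_j|+r_j)$. So the conditional mean of $V(z_{j+1})$ given $r_{j+1}>0$ is at most $(1+C\dt)V(z_j)+C\dt\,r_j^p$. Put $u_j=\E[\Phi_{n-j}(r_j)V(z_j)]$. By the independence noted above, \eqref{eq:Phi} and \eqref{eq:lyap},
\[
u_0=0,\qquad u_{j+1}\le(1+C\dt)u_j+C|\eta|\dt+C|\eta|\sqrt{\dt/(n-j)}\;V(x).
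\]
Thus $u_n\le C|\eta|V(x)$. Since $V(X)+V(Y)\le C(V(z)+r^p)$, we obtain
\begin{equation}\label{eq:diag}
\E_{x,x}\big[(V(X_t)+V(Y_t))\one_{\{X_t\ne Y_t\}}\big]\le C|\eta|V(x),\qquad t\le\ell .
\end{equation}
Combining the two cases,
\[
\E\,\mathsf d(X_{(k+1)\ell},Y_{(k+1)\ell})\le\gamma\,\E\,\mathsf d(X_{k\ell},Y_{k\ell})+C|\eta| .
\]
With \eqref{eq:init}, this proves \eqref{eq:off} on $\ell\mathbb N$. The intermediate times follow from \eqref{eq:lyap} and \eqref{eq:diag}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
\paragraph{Choice of the drift.} For $\dt\in[0,1]$, put $\vartheta=\dt^{-1}\log(1+\dt)\in[\log2,1]$, with $\vartheta=1$ if $\dt=0$. Let $\widehat Y$ solve \eqref{eq:dyn} with drift $x\mapsto x$ and $\eta=0$, from a point $y\in[-1,1]$. For $s\ge1$, the variable $\e^{-\vartheta s}\widehat Y_s$ is Gaussian with mean $y$ and variance
\[
\sigma^2\frac{1-\e^{-2\vartheta s}}{2+\dt}\in\Big[\frac{\sigma^2}4,\frac{\sigma^2}2\Big].
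\]
Hence $\PP(|\widehat Y_s|\le1)\ge2c_0\e^{-\vartheta s}$, with $c_0$ depending only on $\sigma$. Choose $s_0\ge1$ with $2^{-\varepsilon s_0/2}\le c_0$, and take $s\in\T\cap[s_0,s_0+1]$. Then choose $a\ge1$, independently of $\dt$ and $y$, such that $\PP(\sup_{t\le s}|\widehat Y_t|>a)\le c_0\e^{-s_0-1}$. It follows that
\begin{equation}\label{eq:stay}
\PP\Big(\sup_{t\le s}|\widehat Y_t|\le a,\ |\widehat Y_s|\le1\Big)\ge c_0\e^{-\vartheta s}\ge\e^{-(1+\varepsilon/2)\vartheta s}.
\end{equation}
Let $b$ be smooth and odd, with $b(x)=x$ for $|x|\le a+1$ and $b(x)=-x$ for $|x|\ge a+2$. For $\dt\le\dt^\star$ the map $x\mapsto x+\dt\,b(x)$ is increasing. So solutions are increasing functions of their initial point and, when $\dt>0$, of each noise increment.

\paragraph{Reduction to synchronous coupling.} This step follows the known optimality of synchronous coupling for one-dimensional adapted transport \cite{BKR}. The marginals are fixed, so it suffices to show that synchronous coupling maximizes each $\E[X_tY_{t'}]$. By the Markov property, this expectation equals $\E[g_1(X_u)g_2(Y_u)]$, where $u=\min\{t,t'\}$. The functions $g_1,g_2$ are smooth, increasing and independent of the coupling.

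Let $\mathcal U(t,x,y)$ be the conditional value of this expectation under synchronous coupling, given $(X_t,Y_t)=(x,y)$. Monotonicity gives $\partial_x\partial_y\,\mathcal U\ge0$. If $\dt=0$ and the noises have instantaneous correlation $\varrho_t\le1$, then $\mathcal U(t,X_t,Y_t)$ has drift $\sigma^2(\varrho_t-1)\partial_x\partial_y\,\mathcal U\le0$. If $\dt>0$, we use the rearrangement inequality: among couplings of two real laws, the monotone one maximizes the mean of a function with nonnegative mixed derivative. In both cases $\mathcal U(t,X_t,Y_t)$ is a supermartingale under any co-adapted coupling, and a martingale under the synchronous one. This proves the claim.

\paragraph{Separation at the barrier.} We now use synchronous coupling, with $\eta\le1$. Monotonicity and the boundedness of $b(x)+x$ give $0\le X_t-Y_t\le C$. Since $b(0)=0$, Lemma~\ref{lm:flow}(i) gives $\PP(|\varphi_\ell(0,W)|\le1)\ge c$. By \eqref{eq:lyap} and \eqref{eq:overlap}, it follows that $\PP(|Y_t|\le1)\ge c$ for all $t\ge\ell$.

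Choose $C_1$ such that $|\widehat R_\eta(X_t)-\widehat R_0(Y_t)|\le C_1/2$ whenever $|Y_t|\le1$. Let $t_\eta$ be the smallest multiple of $s$ exceeding $\vartheta^{-1}\log(1+1/\eta)+C_1+3$. Consider a window $[kt_\eta,(k+1)t_\eta]$ with $k\ge1$. By \eqref{eq:stay} and the Markov property, with probability at least $c\eta^{1+\varepsilon/2}$, the process $Y$ stays in $[-a,a]$ during the window and lies in $[-1,1]$ at both ends.

On this event the drift is linear between $Y$ and $Y+1$. By comparison,
\[
X_t-Y_t\ge\min\big\{1,\eta(\e^{\vartheta(t-kt_\eta)}-1)\big\}
\]
throughout the window. So the integral of $X-Y$ over the window is at least $C_1+2$. For small $\eta$ we also have $|\eta\al|t_\eta\le1$. The martingale \eqref{eq:M} therefore increases by at least $1$ over the window.

The increments of $\mathcal M$ are orthogonal, and the terms $\widehat R$ in \eqref{eq:M} are bounded in $L^2$ uniformly in time. Hence
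\[
\liminf_{T\to\infty}T\operatorname{Var}\est=\liminf_{T\to\infty}\frac{\E[(\mathcal M_T-\mathcal M_0)^2]}{\eta^2T}\ge\frac{c\,\eta^{1+\varepsilon/2}}{\eta^2t_\eta}\ge c\,\eta^{-1+\varepsilon}.
\]
This completes the proof. \qed

\section{Perspectives}\label{sec:persp}
Theorem~\ref{thm:relay} settles the dependence on $\eta$, but it says nothing about the dimension or the temperature. The constants in the proof are large, because anchors can be rare, and the threshold $\eta_0$ can be small. We have not tested the method numerically, and we do not claim that it beats sticky coupling at moderate $\eta$. For particle systems, one would want to exchange the replicas locally in space as well as in time.

The construction uses the linear structure of $\R^d$, so it does not cover periodic boundary conditions. For kinetic dynamics we have treated only the Euler--Maruyama scheme, and not splitting schemes. Finally, the potential in Theorem~\ref{thm:lower} depends on $\varepsilon$. We do not know whether there is a single drift on $\R^d$ for which every co-adapted coupling has variance at least of order $\eta^{-1}$.

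\begin{thebibliography}{99}
\bibitem{BKR} J.~Backhoff-Veraguas, S.~K\"allblad and B.~A.~Robinson. Adapted Wasserstein distance between the laws of SDEs. arXiv:2209.03243.
\bibitem{BK} S.~Banerjee and W.~S.~Kendall. Coupling the Kolmogorov diffusion: maximality and efficiency considerations. \emph{Adv. Appl. Probab.} 48A, 2016.
\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, 1968.
\bibitem{Review} N.~Blassel, L.~Carillo, S.~Darshan, R.~Gastaldello, A.~Iacobucci, E.~Marini, R.~Santet, X.~Shang, G.~Stoltz and U.~Vaes. Mathematical analysis and numerical methods for the computation of transport coefficients in molecular dynamics. arXiv:2605.10507.
\bibitem{BCS} N.~Bou-Rabee, S.~Cox and R.~Schieven. On couplings for kinetic Langevin diffusions. arXiv:2605.31088.
\bibitem{DES} S.~Darshan, A.~Eberle and G.~Stoltz. Sticky coupling as a control variate for sensitivity analysis. arXiv:2409.15500.
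\bibitem{DEEGM} A.~Durmus, A.~Eberle, A.~Enfroy, A.~Guillin and P.~Monmarch\'e. Discrete sticky couplings of functional autoregressive processes. \emph{Ann. Appl. Probab.} 34, 2024.
\bibitem{DM} A.~Durmus and \'E.~Moulines. High-dimensional Bayesian inference via the unadjusted Langevin algorithm. \emph{Bernoulli} 25, 2019.
\bibitem{EZ} A.~Eberle and R.~Zimmer. Sticky couplings of multidimensional diffusions with different drifts. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55, 2019.
\bibitem{GLE} P.~W.~Glynn and P.~L'Ecuyer. Likelihood ratio gradient estimation for stochastic recursions. \emph{Adv. Appl. Probab.} 27, 1995.
\bibitem{GL} J.~B.~Goodman and K.~K.~Lin. Coupling control variates for Markov chain Monte Carlo. \emph{J. Comput. Phys.} 228, 2009.
\bibitem{HM} M.~Hairer and J.~C.~Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.
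\bibitem{MSS} P.~Monmarch\'e, R.~Spacek and G.~Stoltz. Transient subtraction: a control variate method for computing transport coefficients. arXiv:2410.00212.
\bibitem{MTY} P.~Mykland, L.~Tierney and B.~Yu. Regeneration in Markov chain samplers. \emph{J. Amer. Statist. Assoc.} 90, 1995.
\bibitem{Ni} A.~Ni. Path-kernel method for differentiating unstable diffusions. arXiv:2503.00718.
\bibitem{PN} R.~L.~Pinto and R.~M.~Neal. Improving Markov chain Monte Carlo estimators by coupling to an approximating chain. Technical report, University of Toronto, 2001.
\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Lecture Notes in Math.} 1206, Springer, 1986.
\bibitem{PSW} P.~Plech\'a\v c, G.~Stoltz and T.~Wang. Convergence of the likelihood ratio method for linear response of non-equilibrium stationary states. arXiv:1910.02479.
\bibitem{Sheffield} S.~Sheffield. Random surfaces. \emph{Ast\'erisque} 304, 2005.
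\bibitem{Sinclair} A.~Sinclair. Improved bounds for mixing rates of Markov chains and multicommodity flow. \emph{Combin. Probab. Comput.} 1, 1992.
\end{thebibliography}
\end{document}
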